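\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dc}{d_{\mathrm{cut}}}

\begin{document}

\title[The boundary of R\'emy's chain]{The Doob--Martin boundary of R\'emy's chain:\\ an infinite associahedron and the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J50, secondary 05C05, 52A07, 57N20}
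\keywords{binary tree, Doob--Martin compactification, associahedron, lamination, M\"untz theorem, cut metric, Hilbert cube}

\begin{abstract}
Evans, Gr\"ubel and Wakolbinger represented the points of the Doob--Martin boundary of R\'emy's tree growth chain by decorated $\bR$-trees. We show that a boundary point is a single probability measure on the unit interval: the boundary is the set of extreme points of the convex set of probability measures $\nu$ with $\nu([a,b])\ge(b-a)^2$ for all $a\le b$. We also identify the boundary as a topological space. It is homeomorphic to the Hilbert cube.

One expected value for each sample size suffices to determine a boundary point, namely the mean size of the sibling of the rightmost leaf. A set $M$ of sample sizes is enough for this if and only if $\sum_{n\in M}1/n=\infty$. Finally, the L\'evy distance between the measures plays the role of the cut metric for graph limits. It satisfies a Lipschitz counting lemma and a sampling lemma with the optimal rate. The first $m$ of the above means locate a boundary point to within $O(1/m)$, and no $m$ continuous statistics achieve a smaller order.
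\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

R\'emy's chain \cite{Rem} grows a tree one leaf at a time, starting from the tree with two leaves. At each step a vertex is picked uniformly at random and a new vertex is inserted directly above it. A new leaf is then hung from the new vertex, on the left or the right according to the toss of a fair coin. In this paper a \emph{tree} is always finite, rooted, planar and binary, and trees are indexed by their numbers of leaves.

Evans, Gr\"ubel and Wakolbinger \cite{EGW} determined the Doob--Martin boundary of this chain. They showed that a sequence of ever larger trees converges to a boundary point exactly when, for each $n$, the subtree spanned by $n$ random leaves converges in distribution. Their main result \cite[Theorem~8.2]{EGW} represents the limit by a rooted $\bR$-tree, a diffuse sampling measure, and a randomized rule for telling left from right. This representation is not unique, and it gives access to the topology of the boundary only through the sampled subtrees.

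Two later papers removed the non-uniqueness. Gerstenberg \cite{Ger} showed that the boundary is homeomorphic to a space of compact sets of non-crossing intervals with the Hausdorff metric. Such sets are rooted versions of Aldous' triangulations of the circle \cite{Ald}. Geldbach \cite{Gel} obtained a unique representation by decorated interval partition trees, which also covers trees that are not binary. For unrooted, unordered binary trees, L\"ohr and Winter \cite{LW} proved that several natural topologies on the space of limits agree and are compact.

For the two-color P\'olya urn one knows much more than a representation. The boundary is the unit interval, a point of it is a single mean, and the Euclidean metric controls the distributions of samples. The results above leave the three corresponding questions open for R\'emy's chain. Which topological space is the boundary? How much of the sampling distribution is needed to determine a point? Is there a metric that controls sampling as the cut metric does for graph limits \cite{Lov}? An analogue of the cut metric was asked for in \cite[Section~3]{EGW}; see also \cite{HS}. Gerstenberg's metric induces the right topology, and we seek sharp quantitative estimates as well.

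We answer these questions by means of a new description of the boundary. Let $\bt$ be a tree with $n$ leaves, numbered from left to right. Let $\ell_i$ and $r_i$ be the numbers of leaves in the left and right subtrees of the most recent common ancestor of leaves $i$ and $i+1$. Loday \cite{Lod} showed that the vectors $(\ell_ir_i)_{i<n}$ are the vertices of an associahedron. We turn them into probability measures
\begin{equation}\label{E:loday}
\nu_\bt:=\binom n2^{-1}\sum_{i=1}^{n-1}\ell_ir_i\,\delta_{i/n},
\end{equation}
and we let $\cA$ be the compact convex set of probability measures $\nu$ on $[0,1]$ such that
\begin{equation}\label{E:A}
\nu([a,b])\ge(b-a)^2,\qquad 0\le a\le b\le1 .
\end{equation}
Theorem~\ref{T:main} says that a sequence of trees of growing size converges in the Doob--Martin topology if and only if the measures $\nu_\bt$ converge weakly. It also says that the limits are exactly the extreme points of $\cA$. Theorem~\ref{T:cube} says that the boundary is homeomorphic to the Hilbert cube $[0,1]^{\mathbb N}$.

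There are exponentially many sampling probabilities for each sample size $n$, but one number will do: the expected number $s_n$ of leaves below the sibling of the rightmost leaf. We show in Theorem~\ref{T:muntz} that $(s_n)_{n\in M}$ determines the boundary point, and characterizes convergence, if and only if $\sum_{n\in M}1/n=\infty$.

Our cut metric $\dc$ is the L\'evy distance between the measures. The total variation distance between samples of size $n$ is at most $4n^6\dc$ (Theorem~\ref{T:count}). A sample of size $n$ is at expected distance $O(n^{-1/2})$ from its source (Proposition~\ref{P:sample}). The numbers $s_3,\dots,s_m$ determine a boundary point to within $O(1/m)$ (Theorem~\ref{T:inverse}). The last two orders are optimal, the second of them among all choices of $m$ continuous statistics. We do not know the best power of $n$ in the first bound.

Some related work should be mentioned. A continuous associahedron was built from representation theory in \cite{KMMR}. In that setting the existence and uniqueness of a point for each cluster is left open, and no connection with sampling is made. L\"ohr and Winter use the distribution of a random branch point, as a measure on the tree itself, to define a metric on the tree. For a different chain, on unordered trees, Zhang \cite{Zha} has found a subfamily of sampling probabilities that characterizes convergence. The prototype for Theorem~\ref{T:cube} is the theorem of Schori and West \cite{SW} on the space of closed subsets of an interval.

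The argument runs as follows.

(i) In Section~\ref{S:back} we recall what we need from \cite{EGW} and give a short proof of Gerstenberg's description in terms of maximal laminations.

(ii) In Section~\ref{S:ext} we show that the intervals on which \eqref{E:A} is an equality form a lamination. The key step recovers the tree structure from the maximizers of a tilted distribution function, a device familiar from Bertoin's construction of a fragmentation \cite{Ber}. The extreme points are then found by a continuous version of Edmonds' greedy algorithm \cite{Edm}.

(iii) In Sections~\ref{S:stat} and~\ref{S:cut} we identify the $s_n$ with moments of $\nu$ and prove the quantitative results. The counting lemma follows the one-at-a-time replacement scheme used for graphs \cite{Lov}.

(iv) In Section~\ref{S:cube} we deform the boundary into subspaces made of finitely many convex cells, by an operation in the spirit of the trimming of real trees in \cite{Nev,EPW}. We then apply Toru\'nczyk's characterization of the Hilbert cube.

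\section{Background on the boundary and on laminations}\label{S:back}

Write $S_n^\bt$ for the tree spanned by $n$ leaves of $\bt$ chosen uniformly without replacement. By \cite[Corollaries~3.9 and~3.10]{EGW}, the Doob--Martin kernel at a tree $\mathbf s$ with $n$ leaves and a tree $\bt$ is a Catalan number times $\bP\{S_n^\bt=\mathbf s\}$. Thus a sequence $(\bt_k)$ with sizes tending to infinity converges if and only if $S_n^{\bt_k}$ converges in distribution for each $n$. The boundary is the set of the resulting sequences of limit distributions, with coordinatewise convergence. These distributions are the marginals of the associated \emph{infinite bridge}, a Markov chain that evolves backward in time by deleting a uniformly chosen leaf. Every such bridge is extremal \cite[Section~5]{EGW}.

A \emph{clade} of a tree is the set of leaves below a vertex. A tree is determined by its clades, and also by the shapes spanned by its triples of leaves.

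\begin{definition}
Regard the intervals $[a,b]$, $0\le a\le b\le1$, as points of the plane. Two intervals \emph{cross} if they are of the form $[a,b]$ and $[c,d]$ with $a<c<b<d$. A \emph{lamination} is a closed set $\Lambda$ of pairwise non-crossing intervals, called its \emph{chords}, that contains every degenerate interval $[a,a]$. Let $\bL$ be the set of laminations that are maximal under inclusion, with the Hausdorff metric.

A \emph{triangle} of $\Lambda$ is a triple $c\le z\le d$ such that $[c,z]$, $[z,d]$ and $[c,d]$ are chords. It is \emph{proper} if $c<z<d$. It \emph{splits} $[a,b]$ if $c\le a\le z\le b\le d$.
\end{definition}

Every family of pairwise non-crossing intervals is contained in a maximal lamination. An interval that crosses no chord of a maximal lamination is itself a chord.

\begin{lemma}\label{L:split}
A lamination is maximal if and only if every nondegenerate interval is split by one of its triangles. The space $\bL$ is compact. A sequence $(\Lambda_k)$ in $\bL$ converges to $\Lambda\in\bL$ if every limit point of chords of the $\Lambda_k$ is in $\Lambda$, and also if every chord of $\Lambda$ is a limit of chords of the $\Lambda_k$.
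\end{lemma}

\begin{proof}
Suppose that $[a,b]$, $a<b$, crosses no chord and that $(c,z,d)$ splits $[a+\delta,b-\delta]$ for a small $\delta>0$. Neither $[c,z]$ nor $[z,d]$ crosses $[a,b]$, so
\begin{equation}\label{E:inner}
[a+\delta,b-\delta]\subseteq[c,d]\subseteq[a,b].
\end{equation}
Letting $\delta\downarrow0$ shows that the splitting property implies maximality.

Conversely, let $\Lambda$ be maximal and $a<b$. The chords containing $[a,b]$ are nested. Let $[c,d]$ be the smallest of them, and put
\[
z:=\sup\bigl(\{a\}\cup\{y:[x,y]\in\Lambda,\ x<a,\ y<b\}\bigr)\in[a,b].
\]
Consider a chord $[x,y]$ with $x<z<y$. If $x\ge a$, it crosses one of the chords in the definition of $z$. So $x<a$, hence $y\ge b$, and hence $[x,y]\supseteq[c,d]$. It follows that no chord crosses $[c,z]$ or $[z,d]$. Thus $(c,z,d)$ is a triangle, and it splits $[a,b]$.

Being a lamination and having the splitting property both pass to Hausdorff limits, so $\bL$ is compact. In the last assertion, every subsequential limit is a maximal lamination comparable with $\Lambda$, and so equals $\Lambda$.
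\end{proof}

\begin{example}\label{E:glue}
A \emph{stem} is a pair $\gamma=(x,y)$ of functions on $[0,1]$ such that $x$ is nondecreasing, $y$ is nonincreasing, $x(0)=0$, $y(0)=1$, and
\[
y(r)-x(r)=1-(1-\lambda)r\quad\text{for some }\lambda=\lambda(\gamma)\in[0,1].
\]
Any continuous decreasing path of intervals starting at $[0,1]$ can be parametrized in this way. Given $\theta\in[0,1]$ and $\Lambda_1,\Lambda_2\in\bL$, put $c=x(1)$, $d=y(1)$ and $z=c+\theta\lambda$. Let $G(\gamma,\theta,\Lambda_1,\Lambda_2)$ consist of the intervals $[x(r),y(r)]$, an affine copy of $\Lambda_1$ on $[c,z]$, an affine copy of $\Lambda_2$ on $[z,d]$, and the degenerate intervals. If $\lambda=0$ we just write $G(\gamma)$. The map $G$ is continuous.

This lamination is maximal. An interval that is not inside $[c,d]$ shares an endpoint with the last chord of the stem that contains it, so it is split by a triangle that is not proper. An interval inside $[c,d]$ is split by $(c,z,d)$ or by a triangle of one of the copies.

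In particular, the intervals $[0,y]$ generate a maximal lamination, the \emph{comb}. For a tree $\bt$ with $n$ leaves, let $\Lambda_\bt$ consist of a chord $[i/n,j/n]$ for each clade $\{i+1,\dots,j\}$ and a copy of the comb on each cell $[(i-1)/n,i/n]$. Repeated use of $G$ shows that $\Lambda_\bt\in\bL$.
\end{example}

\begin{definition}
Fix $\Lambda\in\bL$. A triple $0<u<v<w<1$ is \emph{left} if some chord $[a,b]$ has $a<u$ and $v<b<w$. It is \emph{right} if some chord $[a,b]$ has $u<a<v$ and $w<b$.
\end{definition}

Each of these conditions is open, and monotone in each coordinate. No triple is both left and right.

\begin{lemma}
Almost every triple is left or right.
\end{lemma}

\begin{proof}
Let $(u,v,w)$ and $(u+\delta,v-\delta,w+\delta)$ be increasing triples with $\delta>0$, and let $(c,z,d)$ split $[u+\delta/2,w+\delta/2]$. If $z<v$, then the chord $[z,d]$ makes the first triple right. Otherwise $[c,z]$ makes the second triple left. So each line with direction $(1,-1,1)$ contains at most one exceptional triple.
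\end{proof}

For $u_1<\dots<u_n$ in $(0,1)$, the singletons and the nonempty sets $\{i:a<u_i<b\}$, $[a,b]\in\Lambda$, are pairwise nested or disjoint. If every triple of these points is left or right, then these sets are the clades of a binary tree $\tau_\Lambda(u_1,\dots,u_n)$. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and let $T_n^\Lambda$ be the tree obtained in this way from $U_1,\dots,U_n$ arranged in increasing order. The next result is due to Gerstenberg \cite{Ger}. We include a proof in the form that we need.

\begin{proposition}\label{P:ger}
The map that sends $\Lambda$ to the distributions of $T_n^\Lambda$, $n\ge2$, is a homeomorphism from $\bL$ onto the boundary, and $(T_n^\Lambda)_{n\ge2}$ is the associated bridge. A sequence $(\bt_k)$ with sizes tending to infinity converges to the point given by $\Lambda$ if and only if $\Lambda_{\bt_k}\to\Lambda$.
\end{proposition}

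\begin{proof}
If $\Lambda_k\to\Lambda$, then a triple that is left or right for $\Lambda$ eventually has the same type for $\Lambda_k$. So the distribution of $T_n^\Lambda$ is continuous in $\Lambda$. If $\bt$ has $N$ leaves, then $T_n^{\Lambda_\bt}$ has the distribution of $S_n^\bt$ given that $U_1,\dots,U_n$ fall in distinct cells, an event of probability at least $1-n^2/N$. Hence $\Lambda_{\bt_k}\to\Lambda$ implies that $S_n^{\bt_k}$ converges in distribution to $T_n^\Lambda$. By compactness, every boundary point arises from some $\Lambda$.

By the Glivenko--Cantelli theorem, almost surely every chord of $\Lambda$ is a limit of chords of $\Lambda_{T_n^\Lambda}$. So $\Lambda_{T_n^\Lambda}\to\Lambda$ almost surely. Thus every $\Lambda$ gives a boundary point, and is determined by it. Compactness yields the remaining claims about convergence. By exchangeability, $(T_n^\Lambda)$ evolves backward by deleting a uniform leaf.
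\end{proof}

\section{The extreme points of an infinite associahedron}\label{S:ext}

Approximating from the inside shows that every $\nu\in\cA$ satisfies $\nu((a,b))\ge(b-a)^2$. In particular, $\nu$ has no mass at $0$ or $1$.

\begin{definition}
An interval $[a,b]$ is \emph{tight} for $\nu\in\cA$ if $\nu((a,b))=(b-a)^2$. Write $\Lambda(\nu)$ for the set of tight intervals.
\end{definition}

If $\nu_k\to\nu$ weakly, $a_k\to a$ and $b_k\to b$, then
\begin{equation}\label{E:lsc}
\nu((a,b))\le\liminf_k\nu_k((a_k,b_k)).
\end{equation}
So $\Lambda(\nu)$ is closed. If $[a,b]$ and $[c,d]$ were tight with $a<c<b<d$, then
\[
\nu((a,d))+\nu((c,b))=(b-a)^2+(d-c)^2<(d-a)^2+(b-c)^2,
\]
which is impossible. Hence $\Lambda(\nu)$ is a lamination. For each of its proper triangles,
\begin{equation}\label{E:atom}
\nu(\{z\})=2(z-c)(d-z).
\end{equation}

Fix $\Lambda\in\bL$. For $0<v<w<1$, put
\[
\xi(v,w):=\sup\{a<v:[a,b]\in\Lambda\text{ for some }b>w\},
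\]
so that $(u,v,w)$ is right if and only if $u<\xi(v,w)$. For $0<u<w<1$, put
\[
Z(u,w):=\inf\bigl(\{w\}\cup\{v\in(u,w):(u,v,w)\text{ is right}\}\bigr),
\]
and set $Z_{ij}:=Z(U_i\wedge U_j,U_i\vee U_j)$. This is the position of the most recent common ancestor of $U_i$ and $U_j$, in the following sense. Almost surely, a third sample point precedes that vertex in the left-to-right order exactly when it is smaller than $Z_{ij}$.

\begin{lemma}\label{L:key}
Let $\Lambda\in\bL$, and let $\nu\in\cA$ satisfy $\Lambda\subseteq\Lambda(\nu)$. Put $F(x):=\nu([0,x])$ and
\[
\Phi(v,w):=\sup_{0\le x<v}\bigl(F(x)+(w-x)^2\bigr).
\]
Then, for $0<v\le w_1\le w_2\le1$,
\begin{equation}\label{E:key}
2\int_{w_1}^{w_2}\xi(v,w)\,dw=\Phi(v,w_1)-\Phi(v,w_2)+w_2^2-w_1^2 .
\end{equation}
Moreover, $\nu$ is the distribution of $Z_{12}$.
\end{lemma}

\begin{proof}
Fix $v<w<1$ and write $\xi=\xi(v,w)$. Put $\psi(x):=F(x)+(w-x)^2$ for $x<v$, and $\psi(v):=\psi(v-)$. We claim that $\xi$ maximizes $\psi$ over $[0,v]$.

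If $[a,b]$ is a chord with $a<v$ and $b\ge w$, and $x\le a$, then
\[
F(a)-F(x)=\nu((x,b))-\nu((a,b))\ge(b-x)^2-(b-a)^2\ge(w-x)^2-(w-a)^2 .
\]
Thus $\psi(x)\le\psi(a)$. If $\xi=v$, the claim follows on letting $a\uparrow v$.

Suppose that $\xi<v$. Since $\Lambda$ is closed, there is a chord $[\xi,b]$ with $b\ge w$, so $\psi\le\psi(\xi)$ on $[0,\xi]$. There is also a chord $[\xi,z]$ with $v\le z\le w$. This is clear if $b=w$. If $b>w$, let $(c,z,d)$ split $[\xi+\delta,w+\delta]$, where $\xi+\delta<v$ and $w+\delta<b$. Because $d>w$, the definition of $\xi$ forces $z\ge v$ and $c\le\xi$. Because $[c,z]$ does not cross $[\xi,b]$, we have $c=\xi$. Letting $\delta\downarrow0$ gives the required chord. Now, for $\xi\le x<v$,
\[
F(x)-F(\xi)=\nu((\xi,z))-\nu((x,z))\le(z-\xi)^2-(z-x)^2\le(w-\xi)^2-(w-x)^2 .
\]
This proves the claim.

The function $w\mapsto\Phi(v,w)-w^2$ is a supremum of affine functions, and the one indexed by $x$ has slope $-2x$. By the claim, $-2\xi(v,w)$ is a subgradient at $w$, and \eqref{E:key} follows. The inequalities defining $\cA$ give $\Phi(v,v)=F(v-)$ and $\Phi(v,1)=1$. Therefore
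\[
\bP\{Z_{12}<v\}=v^2+2\int_v^1\xi(v,w)\,dw=F(v-).\qedhere
\]
\end{proof}

\begin{theorem}\label{T:main}
For each $\Lambda\in\bL$ there is a unique $\nu_\Lambda\in\cA$ for which all chords of $\Lambda$ are tight. The map $\Lambda\mapsto\nu_\Lambda$ is a homeomorphism from $\bL$ onto the set $\ex\cA$ of extreme points of $\cA$, with inverse $\nu\mapsto\Lambda(\nu)$. In particular, $\nu\in\cA$ is extreme if and only if its tight intervals form a maximal lamination.

A sequence of trees $(\bt_k)$ with sizes tending to infinity converges in the Doob--Martin topology if and only if $(\nu_{\bt_k})$ converges weakly. Passing to the limit identifies the boundary homeomorphically with $\ex\cA$, and the bridge associated with $\nu\in\ex\cA$ is $T_n^\nu:=T_n^{\Lambda(\nu)}$, $n\ge2$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma~\ref{L:key}. For existence, note that $\ell_ir_i$ counts the pairs of leaves whose most recent common ancestor is that of leaves $i$ and $i+1$. Hence, if $\bt$ has $n$ leaves and $0\le i<j\le n$,
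\[
\nu_\bt((i/n,j/n))\ge\binom{j-i}2\Big/\binom n2,
\]
with equality when $\{i+1,\dots,j\}$ is a clade. Take trees of growing size with $\Lambda_{\bt_k}\to\Lambda$, and let $\nu$ be a subsequential limit of $(\nu_{\bt_k})$. The inequality gives $\nu\in\cA$. The case of equality and \eqref{E:lsc} give $\Lambda\subseteq\Lambda(\nu)$. So $\nu_\Lambda$ exists, and $\nu_{\bt_k}\to\nu_\Lambda$ whenever $\Lambda_{\bt_k}\to\Lambda$.

Maximality gives $\Lambda(\nu_\Lambda)=\Lambda$, so the map is injective. It is continuous by \eqref{E:lsc} and uniqueness. If $\nu_\Lambda$ is the midpoint of two elements of $\cA$, then every chord of $\Lambda$ is tight for both, so both equal $\nu_\Lambda$. Thus $\nu_\Lambda$ is extreme.

Let $h\ge0$ be continuous on $[0,1]$. For $s\ge0$, let $\mathcal I_s$ be the set of components of $\{x\in(0,1):h(x)>s\}$. The closures of all these intervals are pairwise non-crossing, so they are chords of some $\Lambda\in\bL$. For every $\nu\in\cA$,
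\[
\int h\,d\nu=\int_0^\infty\sum_{I\in\mathcal I_s}\nu(I)\,ds\ge\int_0^\infty\sum_{I\in\mathcal I_s}|I|^2\,ds=\int h\,d\nu_\Lambda .
\]
By the Hahn--Banach theorem, $\cA$ is the closed convex hull of the compact set $\{\nu_\Lambda:\Lambda\in\bL\}$. By Milman's converse to the Krein--Milman theorem, this set contains $\ex\cA$. The remaining assertions follow from Proposition~\ref{P:ger} and compactness.
\end{proof}

\begin{example}\label{E:two}
Two boundary points serve as running examples in \cite{EGW}. The first is the limit of a spine with leaves on alternating sides, whose $\bR$-tree representation needs extra randomization. Its nondegenerate chords are the intervals $[x,1-x]$, and $\nu$ has density $2|1-2x|$. The second is the limit of complete binary trees. Its nondegenerate chords are the dyadic intervals, and $\nu$ has mass $2\cdot4^{-k}$ at each odd multiple of $2^{-k}$ in $(0,1)$.
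\end{example}

\section{One statistic for each sample size}\label{S:stat}

\begin{definition}
Let $\sigma(\bt)$ be the number of leaves in the subtree rooted at the sibling of the rightmost leaf of $\bt$. For $\nu\in\ex\cA$, put $s_n(\nu):=\bE[\sigma(T_n^\nu)]$.
\end{definition}

\begin{lemma}\label{L:moment}
For $\nu\in\ex\cA$ and $n\ge2$, we have $s_n(\nu)=\binom n2\int x^{n-2}\,\nu(dx)$.
\end{lemma}

\begin{proof}
The number $\sigma(T_n^\nu)$ counts the pairs of leaves whose most recent common ancestor is the parent of the rightmost leaf. The pair $U_1,U_2$ is counted exactly when $U_3,\dots,U_n$ are all smaller than $Z_{12}$. Now apply Lemma~\ref{L:key}.
\end{proof}

\begin{example}
For a uniform tree with $n$ leaves, the number of trees with $\sigma=k$ is the product $C_{k-1}C_{n-k-1}$ of Catalan numbers, so the mean of $\sigma$ is $n/2$. The random measure that is the limit of R\'emy's chain itself therefore has Lebesgue measure as its mean.
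\end{example}

\begin{theorem}\label{T:muntz}
For $M\subseteq\{3,4,\dots\}$ the following are equivalent.
\begin{itemize}
\item[(a)] $\sum_{n\in M}1/n=\infty$.
\item[(b)] The functions $s_n$, $n\in M$, separate the points of the boundary.
\item[(c)] A sequence $(\bt_k)$ with sizes tending to infinity converges in the Doob--Martin topology whenever $\bE[\sigma(S_n^{\bt_k})]$ converges for every $n\in M$.
\end{itemize}
\end{theorem}

\begin{proof}
Compactness shows that (b) implies (c). Interlacing two convergent sequences shows that (c) implies (b). If (a) holds, then $1$ and the powers $x^{n-2}$, $n\in M$, span a dense subspace of $C[0,1]$ by M\"untz's theorem, and (b) follows from Lemma~\ref{L:moment}.

Suppose that (a) fails. We must find two distinct \emph{extreme} points with the same moments of orders $n-2$, $n\in M$. Put $N:=M\cup\{0,1,2\}$. We use the Clarkson--Erd\H{o}s--Schwartz estimate (see \cite{CE,LK}): since the positive elements of $N$ have summable reciprocals, there is $c>0$ such that for each $n\in N$ the distance in $L^2[\frac12,1]$ from $y^n$ to the span of $\{y^k:k\in N,\,k\ne n\}$ is at least $c2^{-n}$. So there are functions $h_n\in L^2[\frac12,1]$ with
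\[
\int_{1/2}^1h_n(y)y^k\,dy=\mathbf 1\{n=k\},\qquad \|h_n\|\le c^{-1}2^n,\qquad n,k\in N .
\]
Choose $\eta\in(0,\frac12)$ so small that $c^{-1}\sum_{n\ge3}n^22^n\eta^{n-2}\le\frac12$. For $\|h\|\le\eta$ and $\frac12\le y\le1$, define
\[
g_h(y):=\eta(1-y)+\int_y^1(s-y)h(s)\,ds,\qquad
b_n(h):=\int_{1/2}^1\int_{g_0(w)}^{g_h(w)}u^{n-2}\,du\,dw .
\]
The function $g_h$ is strictly decreasing, takes values in $[0,\eta]$, and vanishes at $1$. Also $|g_h-g_{h'}|\le\|h-h'\|$, so $|b_n(h)-b_n(h')|\le\eta^{n-2}\|h-h'\|$. Therefore
\[
h\longmapsto\frac{\eta}{2\|h_2\|}h_2+\sum_{n\in M}n(n-1)\,b_n(h)\,h_n
\]
is a contraction with constant $\frac12$ that maps the ball $\{\|h\|\le\eta\}$ into itself.

Let $h$ be its fixed point. It is orthogonal to $1$ and $y$, but not to $y^2$. Hence $g_h(\frac12)=g_0(\frac12)=\eta/2$ and $g_h\ne g_0$. Fubini's theorem and the same orthogonality give
\begin{equation}\label{E:fix}
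\int_{1/2}^1(g_h-g_0)(w)\,w^{n-2}\,dw=\frac1{n(n-1)}\int_{1/2}^1h(y)y^n\,dy=b_n(h),\qquad n\in M .
\end{equation}

For $g\in\{g_0,g_h\}$, consider the intervals $[g(y),y]$ with $\frac12\le y\le1$ and the intervals $[\eta/2,y]$ with $\eta/2\le y\le\frac12$. They form a stem with $\lambda=0$, so they define a maximal lamination. Extend $g$ by the value $\eta/2$ to the left of $\frac12$. For this lamination, $Z(u,w)=u$ if $u<g(w)$, and $Z(u,w)=w$ otherwise. By Lemma~\ref{L:key}, the moments of order $n-2$ of the two resulting extreme points differ by
\[
2\int_{1/2}^1\int_{g_0(w)}^{g_h(w)}\bigl(u^{n-2}-w^{n-2}\bigr)\,du\,dw .
\]
This vanishes for $n\in M$ by \eqref{E:fix}. The two laminations are distinct, so (b) fails.
\end{proof}

\section{A cut metric}\label{S:cut}

\begin{definition}
For probability measures $\nu,\nu'$ with distribution functions $F,F'$, let $\dc(\nu,\nu')$ be the L\'evy distance
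\[
\inf\{\epsilon>0:F(x-\epsilon)-\epsilon\le F'(x)\le F(x+\epsilon)+\epsilon\text{ for all }x\}.
\]
The distance between two trees is the distance between their measures \eqref{E:loday}.
\end{definition}

For a tree, $F(x)$ is the proportion of pairs of leaves whose most recent common ancestor lies to the left of a cut at position $x$. It is computed from subtree sizes alone. By Theorem~\ref{T:main}, $\dc$ metrizes convergence to the boundary and on the boundary.

Fix $\nu,\nu'\in\ex\cA$, with laminations $\Lambda,\Lambda'$. Let $\rho,\rho'$ be the indicators of their sets of right triples, and put
\[
e(v):=\sup_{I,J}\Bigl|\int_I\int_J(\rho-\rho')(u,v,w)\,dw\,du\Bigr|,
\]
where $I\subseteq(0,v)$ and $J\subseteq(v,1)$ range over intervals.

\begin{lemma}\label{L:box}
We have $\int_0^1e(v)\,dv\le14\,\dc(\nu,\nu')$.
\end{lemma}

\begin{proof}
Put $\kappa(v):=\sup_{v\le w\le1}|\Phi(v,w)-\Phi'(v,w)|$. By \eqref{E:key}, the integrals of $\xi(v,\cdot)$ and $\xi'(v,\cdot)$ over any interval differ by at most $\kappa(v)$. Since $\xi(v,\cdot)$ is nonincreasing, for $a\le v$ we have
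\[
\int_0^a\int_{w_1}^{w_2}\rho\,dw\,du=\int_{w_1}^{w_2}\min(\xi,a)\,dw
=\min_{w_1\le y\le w_2}\Bigl(a(y-w_1)+\int_y^{w_2}\xi\,dw\Bigr).
\]
The same holds for $\rho'$, so $e(v)\le2\kappa(v)$.

Let $\epsilon>\dc(\nu,\nu')$. If $x<v-\epsilon$, then
\[
F'(x)+(w-x)^2\le F(x+\epsilon)+(w-x-\epsilon)^2+3\epsilon .
\]
If $v-\epsilon\le x<v$, then $F'(x)\le F(x)+\nu([v-\epsilon,v+\epsilon])+\epsilon$. By symmetry,
\[
\kappa(v)\le3\epsilon+(\nu+\nu')([v-\epsilon,v+\epsilon]),
\]
and the integral of the right side is at most $7\epsilon$.
\end{proof}

\begin{theorem}\label{T:count}
For $\nu,\nu'\in\ex\cA$ and $n\ge3$, the total variation distance between the distributions of $T_n^\nu$ and $T_n^{\nu'}$ is at most $4n^6\,\dc(\nu,\nu')$.
\end{theorem}

\begin{proof}
Let $\phi$ be a function on trees with $|\phi|\le1$. Consider points $u_1<\dots<u_n$ all of whose triples are left or right for both laminations. We pass from $\tau_{\Lambda'}(u_1,\dots,u_n)$ to $\tau_\Lambda(u_1,\dots,u_n)$ by \emph{switching} the blocks $B_{ik}:=\{i,\dots,k\}$, $i<k$, one at a time, in a fixed order of decreasing length. At each stage we build a hybrid tree from the root down. A clade $B_{ik}$ is divided in two as at the root of $\tau_\Lambda(u_i,\dots,u_k)$ if it has been switched, and as at the root of $\tau_{\Lambda'}(u_i,\dots,u_k)$ otherwise.

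Consider the step at which $B_{ik}$ is switched. All longer blocks have been switched and no shorter block has. So nothing changes outside the event $E$ that $B_{ik}$ is a clade of $\tau_\Lambda(u_1,\dots,u_n)$. On $E$, let $\phi_j$ be the value of $\phi$ on the hybrid in which $B_{ik}$ is divided between $j-1$ and $j$. For $i<j<k$, the triple $(u_i,u_j,u_k)$ is right exactly when $j$ falls in the right part. Hence the change in $\phi$ is
\begin{equation}\label{E:tele}
\sum_{i<j<k}\mathbf 1_E\,(\phi_j-\phi_{j+1})\,(\rho-\rho')(u_i,u_j,u_k).
\end{equation}

Fix $j$ and all points other than $u_i$ and $u_k$. The event $E$ says that $(u_{i-1},u_i,u_j)$ and $(u_{i-1},u_j,u_k)$ are right for $\Lambda$, and that $(u_i,u_j,u_{k+1})$ and $(u_j,u_k,u_{k+1})$ are left for $\Lambda$. Conditions that involve $u_0$ or $u_{n+1}$ are omitted. By monotonicity, $E$ is a rectangle in the variables $(u_i,u_k)$, up to a null set.

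On $E$, the part of the hybrid outside $B_{ik}$ is determined by the fixed points. So $\phi_j$ and $\phi_{j+1}$ depend on $(u_i,u_k)$ only through $\tau_{\Lambda'}(u_i,\dots,u_j)$ and $\tau_{\Lambda'}(u_j,\dots,u_k)$. The first of these trees depends on $u_i$ only through the types of the triples $(u_i,u_{i+1},u_l)$, $i+1<l\le j$. It is therefore constant on each of at most $j-i$ intervals. Similarly, the second is constant on each of at most $k-j$ intervals. Thus $\mathbf 1_E(\phi_j-\phi_{j+1})$ is a step function on at most $n^2/4$ rectangles, bounded by $2$.

It follows that the integral over $(u_i,u_k)$ of the $j$th term of \eqref{E:tele} is at most $n^2e(u_j)/2$ in absolute value. It vanishes unless $u_{i+1},\dots,u_{k-1}$ form a clade of the $\Lambda$-tree spanned by the $n-2$ fixed points. Call these points $v_1<\dots<v_{n-2}$. Each of them lies in fewer than $n$ clades of that tree. Summing over $i<j<k$ gives
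\[
\bigl|\bE[\phi(T_n^\nu)]-\bE[\phi(T_n^{\nu'})]\bigr|
\le n!\int_{v_1<\dots<v_{n-2}}\frac{n^3}2\sum_le(v_l)\,dv_1\cdots dv_{n-2}
\le\frac{n^6}2\int_0^1e(v)\,dv .
\]
Lemma~\ref{L:box} completes the proof.
\end{proof}

\begin{proposition}\label{P:sample}
There is a constant $C$ such that $\bE[\dc(\nu_{T_n^\nu},\nu)]\le Cn^{-1/2}$ for all $\nu\in\ex\cA$ and $n\ge2$. The order $n^{-1/2}$ cannot be improved.
\end{proposition}

\begin{proof}
Let $G_n$ be the empirical distribution function of $U_1,\dots,U_n$. The pair $U_i,U_j$ contributes its mass to $\nu_{T_n^\nu}$ at a point within $1/n$ of $G_n(Z_{ij})$. So $\nu_{T_n^\nu}$ is within $\sup_x|G_n(x)-x|+1/n$ of the empirical distribution of the $Z_{ij}$, $i<j\le n$. The latter is an average, over matchings, of empirical distributions of $\lfloor n/2\rfloor$ independent draws from $\nu$. The upper bound follows from the Dvoretzky--Kiefer--Wolfowitz inequality \cite{DKW} and convexity of the supremum norm.

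For the limit of complete binary trees, $\nu$ has mass $\frac14$ on each side of $\frac12$. With probability tending to one, $\nu_{T_n^\nu}$ has an atom of mass at least $\frac25$ at $G_n(\frac12)$. The distance is then at least $\min(|G_n(\frac12)-\frac12|,\frac1{20})$, and the central limit theorem gives the lower bound.
\end{proof}

\begin{theorem}\label{T:inverse}
There is a constant $C$ such that if $\nu,\nu'\in\ex\cA$ and $s_n(\nu)=s_n(\nu')$ for $3\le n\le m$, then $\dc(\nu,\nu')\le C/m$. On the other hand, for every continuous map $f:\ex\cA\to\bR^m$ there are $\nu,\nu'\in\ex\cA$ with $f(\nu)=f(\nu')$ and $\dc(\nu,\nu')\ge1/(8m+40)$.
\end{theorem}

\begin{proof}
We use the Chebyshev--Markov--Stieltjes inequality \cite[Section~2.5]{Akh}. If $\nu$ has infinite support and $\nu,\nu'$ have the same moments up to order $2p$, then
\[
|F(x_0)-F'(x_0)|\le\int P^2\,d\nu
\]
for every real polynomial $P$ of degree at most $p$ with $P(x_0)=1$.

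If $(c,z,d)$ splits $[a,b]$, then $\nu((a,z))\le(z-c)^2-(a-c)^2\le2(z-a)$, and likewise $\nu((z,b))\le2(b-z)$. So, for every open interval $J$ that meets $[0,1]$, there is $z\in\bar J\cap[0,1]$ with
\begin{equation}\label{E:oneatom}
\nu(J\setminus\{z\})\le2|J| .
\end{equation}

We may assume that $k:=\lfloor(m-2)/36\rfloor\ge1$. Put $\delta:=1/k$. By \eqref{E:oneatom}, every interval of length $6\delta$ contains a point $x_0$ such that $\nu((x_0-\delta,x_0+\delta))\le12\delta$ and none of the points $x_0\pm2^j\delta$, $j\ge0$, is an atom of $\nu$. We claim that $|F(x_0)-F'(x_0)|\le14\delta$. By monotonicity of $F$ and $F'$, this gives $\dc(\nu,\nu')\le14\delta$.

We may assume that $x_0\in[0,1]$. For each of the intervals
\[
J_j^\pm:=\{x:2^j\delta<\pm(x-x_0)<2^{j+1}\delta\},\qquad j\ge0,
\]
that meets $[0,1]$, take $z$ as in \eqref{E:oneatom}. Put $q:=\lceil1/|z-x_0|\rceil$ and $\beta:=\sin(\pi/4q)/|z-x_0|\le1$. Then
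\[
R_z(x):=\cos\bigl(2q\arcsin(\beta(x-x_0))\bigr)
\]
is a polynomial of degree $2q\le4k2^{-j}$. It equals $1$ at $x_0$, vanishes at $z$, and is bounded by $1$ on $[0,1]$. Let $P$ be the product of all the $R_z$ and the polynomial
\[
\frac{\sin\bigl((2k+1)\arcsin(x-x_0)\bigr)}{(2k+1)(x-x_0)} .
\]
Then $P$ has degree at most $18k$, $P(x_0)=1$, and $|P(x)|\le\min(1,1/(2k|x-x_0|))$ on $[0,1]$. Since $P$ vanishes at each $z$,
\[
\int P^2\,d\nu\le12\delta+2\sum_{j\ge0}2^{j+1}\delta\,4^{-j-1}=14\delta .
\]
The moments agree up to order $m-2\ge36k$ by Lemma~\ref{L:moment}, so the claim follows.

For the lower bound we use the Borsuk--Ulam theorem, as is usual for nonlinear widths \cite{DHM}. Put $N:=2m+10$. For $\theta\in[-1,1]^{m+1}$, let $x_0:=0$, $x_{m+2}:=1$, and $x_j:=(j+\theta_j/4)/N$ for $1\le j\le m+1$. The chords $[x_j,1]$, together with a comb on each $[x_{j-1},x_j]$, form a maximal lamination. Its measure $\nu_\theta$ depends continuously on $\theta$. So $f(\nu_\theta)=f(\nu_{-\theta})$ for some $\theta$ on the surface of the cube, and we may assume that $\theta_j=-1$ for some $j$.

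Put $x:=x_j(\theta)$, $x':=x_j(-\theta)=x+1/(2N)$ and $y:=x_{j-1}(-\theta)$. Then $x\le\frac12$, $x-y\ge1/(2N)$ and $x'-y\le3/(2N)$. By tightness,
\[
\nu_\theta([0,x])-\nu_{-\theta}([0,x'))=(1-y)^2-(1-x)^2-(x'-y)^2\ge\frac1{2N}-\frac9{4N^2}\ge\frac1{4N}.
\]
Hence $\dc(\nu_\theta,\nu_{-\theta})\ge1/(4N)$.
\end{proof}

\section{The topological type of the boundary}\label{S:cube}

We use the following facts about absolute retracts (ARs) and absolute neighborhood retracts (ANRs). All spaces are compact and metric. See \cite{Bor,Hu} for the first three.
\begin{itemize}
\item[(R1)] A finite union of compact convex subsets of a Banach space is an ANR. A contractible ANR is an AR.
\item[(R2)] If $B\subseteq C$ and $Y$ are ANRs, then so is the space obtained by attaching $C$ to $Y$ along a continuous map $B\to Y$ (Borsuk, Whitehead, Hanner).
\item[(R3)] Suppose that for each $\delta>0$ there is a homotopy of $X$, with tracks of diameter less than $\delta$, from the identity to a map into a subspace that is an ANR. Then $X$ is an ANR (Hanner).
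\item[(R4)] An AR whose identity map can be approximated uniformly by pairs of continuous maps with disjoint images is homeomorphic to the Hilbert cube (Toru\'nczyk \cite{Tor}).
\end{itemize}

Write $p(\Lambda)$ for the number of proper triangles of $\Lambda$, and put $\bL_k:=\{\Lambda\in\bL:p(\Lambda)\le k\}$. A proper triangle is determined by its middle point. Indeed, if $(c,z,d)$ and $(c',z,d')$ are proper and $c<c'$, then $[c,z]$ crosses $[c',d']$, and the case $d\ne d'$ is symmetric.

Let $\Gamma$ be the set of stems and $\Gamma_0:=\{\gamma\in\Gamma:\lambda(\gamma)=0\}$. Both are compact convex sets of Lipschitz functions in the uniform norm, and $\lambda$ is affine.

\begin{lemma}\label{L:decomp}
The map $\gamma\mapsto G(\gamma)$ is a bijection from $\Gamma_0$ onto $\bL_0$. If $1\le p(\Lambda)<\infty$, then $\Lambda=G(\gamma,\theta,\Lambda_1,\Lambda_2)$ for unique data with $\lambda(\gamma)>0$ and $0<\theta<1$. For such data $p(\Lambda)=p(\Lambda_1)+p(\Lambda_2)+1$, while for all other data $p(G(\gamma,\theta,\Lambda_1,\Lambda_2))\le p(\Lambda_1)+p(\Lambda_2)$.
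\end{lemma}

\begin{proof}
In $G(\gamma,\theta,\Lambda_1,\Lambda_2)$, a chord of the stem is nested with every nondegenerate chord, so it is not one of the two shorter sides of a proper triangle. The proper triangles are therefore those of the nondegenerate copies of $\Lambda_1$ and $\Lambda_2$, together with $(c,z,d)$ if it is proper. In that case $(c,z,d)$ is the unique proper triangle with the largest value of $d-c$. This gives the counts and the uniqueness.

For existence, let $p(\Lambda)<\infty$. Take a proper triangle $(c,z,d)$ with $\lambda:=d-c$ as large as possible, or put $\lambda:=0$ if there is none. By \eqref{E:inner}, every chord longer than $\lambda$ is a limit of chords strictly contained in it. Take a maximal chain of nondegenerate chords, containing $[c,d]$ if $\lambda>0$. Suppose that some $\ell\in(\lambda,1)$ is not the length of a member. The smallest member longer than $\ell$ is a limit of strictly smaller chords. These are eventually longer than $\ell$, and they eventually overlap, and hence contain, all shorter members. This contradicts the maximality of the chain.

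So the chain yields a stem $\gamma$ that ends at $[c,d]$, or at a point if $\lambda=0$. The chords of $\Lambda$ inside $[c,z]$ and $[z,d]$ form maximal laminations of these intervals. Thus $\Lambda$ contains a lamination of the required form, and equals it because the latter is maximal.
\end{proof}

\begin{lemma}\label{L:anr}
Each $\bL_k$ is a compact ANR.
\end{lemma}

\begin{proof}
For each tree $\bt$ we define a compact convex set $C_\bt$ and a continuous map $f_\bt:C_\bt\to\bL$. For the tree with one leaf, take $C_\bt:=\Gamma_0$ and $f_\bt:=G$. If $\bt$ has left and right subtrees $\bt_1$ and $\bt_2$, take
\[
C_\bt:=\Gamma\times[0,1]\times C_{\bt_1}\times C_{\bt_2},\qquad
f_\bt(\gamma,\theta,q_1,q_2):=G\bigl(\gamma,\theta,f_{\bt_1}(q_1),f_{\bt_2}(q_2)\bigr).
\]
Let $B_\bt\subseteq C_\bt$ be the set where $\lambda=0$ or $\theta\in\{0,1\}$ at some internal vertex of $\bt$. It is a finite union of compact convex sets, so $B_\bt$ and $C_\bt$ are ANRs by (R1).

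By Lemma~\ref{L:decomp}, $\bL_0$ is homeomorphic to $\Gamma_0$. Now let $\bt$ range over the finitely many trees with $k\ge1$ internal vertices. By Lemma~\ref{L:decomp} and induction, the maps $f_\bt$ send $\bigsqcup B_\bt$ into $\bL_{k-1}$ and send $\bigsqcup(C_\bt\setminus B_\bt)$ bijectively onto $\bL_k\setminus\bL_{k-1}$. So we have a continuous bijection onto $\bL_k$ from the compact space obtained by attaching $\bigsqcup C_\bt$ to $\bL_{k-1}$ along $\bigsqcup B_\bt$. It is a homeomorphism, and (R2) completes the induction.
\end{proof}

The next operation removes all but finitely many proper triangles, and does so continuously. Informally, it gives a triple $(u,v,w)$ the type that $(u-\epsilon,v,w+\epsilon)$ has in $\Lambda$.

\begin{definition}
For $\Lambda\in\bL$ and $0\le\epsilon\le\frac14$, let $\Lambda^\epsilon$ be the set of intervals $[x,y]\subseteq[\epsilon,1-\epsilon]$ such that either $x=y$, or no chord $[a,b]$ of $\Lambda$ satisfies one of the conditions
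\begin{equation}\label{E:trim}
a<x-\epsilon\ \text{ and }\ x<b<y+\epsilon;\qquad\quad x-\epsilon<a<y\ \text{ and }\ b>y+\epsilon .
\end{equation}
Let $H_\epsilon(\Lambda)$ be the image of $\Lambda^\epsilon$ under the increasing affine map from $[\epsilon,1-\epsilon]$ onto $[0,1]$.
\end{definition}

\begin{lemma}\label{L:trim}
The map $(\epsilon,\Lambda)\mapsto H_\epsilon(\Lambda)$ is continuous from $[0,\frac14]\times\bL$ to $\bL$, and $H_0$ is the identity. For $\epsilon>0$ we have $p(H_\epsilon(\Lambda))\le1/(2\epsilon^2)$.
\end{lemma}

\begin{proof}
The conditions \eqref{E:trim} are open, so $\Lambda^\epsilon$ is closed. Suppose that $[x,y]$ and $[x',y']$ are in $\Lambda^\epsilon$ with $x<x'<y<y'$. Choose $a\in(x-\epsilon,x'-\epsilon)$ and $b\in(y+\epsilon,y'+\epsilon)$, and let $(c,z,d)$ be a triangle of $\Lambda$ that splits $[a,b]$. Testing $[x',y']$ against $[c,z]$ gives $z\le x'$. Testing $[x,y]$ against $[z,d]$ gives $z\ge y$. This is a contradiction, so $\Lambda^\epsilon$ is a lamination of $[\epsilon,1-\epsilon]$.

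Let $\epsilon\le u<w\le1-\epsilon$, and let $(c,z,d)$ be a triangle of $\Lambda$ that splits $[u-\epsilon,w+\epsilon]$. We claim that $[u,w]$ is split in $\Lambda^\epsilon$ by
\begin{equation}\label{E:newtri}
\begin{cases}
(c+\epsilon,\,z,\,d-\epsilon)&\text{if }u\le z\le w,\\
(u,\,u,\,d-\epsilon)&\text{if }z<u,\\
(c+\epsilon,\,w,\,w)&\text{if }z>w.
\end{cases}
\end{equation}
In the first case, a chord that satisfies \eqref{E:trim} for $[c+\epsilon,d-\epsilon]$ crosses $[c,d]$. One that does so for $[c+\epsilon,z]$ crosses $[c,d]$ or $[c,z]$, and $[z,d-\epsilon]$ is symmetric. In the second case, a chord that satisfies \eqref{E:trim} for $[u,d-\epsilon]$ crosses $[z,d]$ or $[c,d]$. The third case is symmetric. This proves the claim, so $H_\epsilon(\Lambda)\in\bL$ by Lemma~\ref{L:split}.

For $\epsilon=0$, the conditions \eqref{E:trim} say that $[a,b]$ crosses $[x,y]$, so $\Lambda^0=\Lambda$. If $\epsilon_k\to\epsilon$ and $\Lambda_k\to\Lambda$, then every limit point of chords of $\Lambda_k^{\epsilon_k}$ lies in $\Lambda^\epsilon$, again because \eqref{E:trim} is open. Continuity follows from Lemma~\ref{L:split}.

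Finally, let $(c',z',d')$ be a proper triangle of $\Lambda^\epsilon$, and take $c'<u<z'<w<d'$. Any triangle of $\Lambda^\epsilon$ that splits $[u,w]$ has middle point $z'$, for otherwise one of its sides would cross $[c',z']$ or $[z',d']$. So the first case of \eqref{E:newtri} applies, with $z=z'$. Then $z-c>\epsilon$ and $d-z>\epsilon$, so $\nu_\Lambda(\{z'\})>2\epsilon^2$ by \eqref{E:atom}. There are at most $1/(2\epsilon^2)$ such points $z'$.
\end{proof}

\begin{theorem}\label{T:cube}
The Doob--Martin boundary of R\'emy's chain is homeomorphic to the Hilbert cube.
\end{theorem}

\begin{proof}
By Lemmas~\ref{L:anr} and~\ref{L:trim}, uniform continuity of $H$, and (R3), the space $\bL$ is an ANR. For $0\le s\le1$, define stems $\gamma_s(r):=(0,1-sr)$ and $\gamma_s'(r):=(sr,1)$, and put
\[
J_s(\Lambda):=G(\gamma_s,1,\Lambda,\Lambda),\qquad J_s'(\Lambda):=G(\gamma_s',1,\Lambda,\Lambda).
\]
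These are homotopies that start from the identity, and $J_1$ is constant. So $\bL$ is contractible, and hence is an AR by (R1). Every $J_s(\Lambda)$ has the chord $[0,1-s]$, and every $J_s'(\Lambda)$ has the chord $[s,1]$. These intervals cross when $0<s<\frac12$, so $J_s$ and $J_s'$ then have disjoint images. Let $s\downarrow0$ and apply (R4) and Proposition~\ref{P:ger}.
\end{proof}

\begin{remark}
Since the Hilbert cube is homogeneous, the topology of the boundary does not distinguish the two points of Example~\ref{E:two} from each other or from any realization of the limit of R\'emy's chain. Since the Hilbert cube is an AR, the convex set $\cA$ retracts continuously onto its set of extreme points.
\end{remark}

\end{document}
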